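\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A finite-sample bound for the likelihood ratio test of neutrino disappearance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The likelihood ratio of the first KamLAND spectrum was converted into a 99.9\% C.L. against no oscillations by means of a $\chi^2$ law with two degrees of freedom. We prove an inequality that replaces this approximation. It holds at any exposure, with both oscillation parameters fitted and the normalization profiled under a Gaussian constraint. The P-value is at most the observed likelihood ratio times an explicit factor. For a known normalization this factor is one plus the length of the curve traced by the square roots of the expected counts at maximal mixing. A refinement removes its growth with exposure. The underlying inequality is attained. In a solvable low-count example the length bound is within a factor 2.5 of the true P-value, while the standard Davies formula falls below the true value by an unbounded factor.
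\end{abstract}

\section{Introduction}
\label{Sec1}

This paper aims to give the likelihood ratio test of neutrino disappearance a significance that is guaranteed for samples of any size. Our starting point is the first data set of KamLAND, in which 54 reactor anti-neutrino events were seen where $86.8\pm5.6$ were expected~\cite{kamland}. The oscillation parameters have since been measured far more precisely~\cite{juno}, and we do not revise them. The statistical question, however, returns in every search for sterile neutrinos.

Ianni~\cite{ianni} fitted the 13 bins of the KamLAND spectrum, five of them empty, with a Poisson likelihood. He found a likelihood ratio of $8.45\times10^{-4}$ and rejected the no-oscillation hypothesis at about 99.9\% C.L. We use the same likelihood. Let $n_i$ and $N_i^{th}$ be the observed and expected numbers of events in bin $i=1,\dots,d$. Then
\begin{equation}
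\ln L(\alpha,A,\Delta)=\sum_{i=1}^d\big[n_i\ln N_i^{th}-N_i^{th}\big]-\frac{(\alpha-z)^2}{2\sigma^2},
\label{eq1}
\end{equation}
where $A=\sin^22\theta_{12}$, $\Delta=\delta m^2$, and $\alpha>0$ is the normalization. The external estimate $z$ of $\alpha$ equals 1 in the data. In repeated experiments it is Gaussian with mean $\alpha$ and standard deviation $\sigma$, independently of the counts, as in~\cite{chs}. By $\sigma=0$ we mean that $\alpha$ is known. The test statistic is
\begin{equation}
\lambda=\frac{\sup_\alpha L(\alpha,A=0)}{\sup_{\alpha,A,\Delta}L(\alpha,A,\Delta)},\qquad T=-\ln\lambda .
\label{eq2}
\end{equation}
We write $P_\alpha$ for probabilities when $A=0$ and the true normalization is $\alpha$.

If $2T$ followed a $\chi^2$ law with two degrees of freedom~\cite{wilks}, the P-value would be $\lambda$ itself. This is the step taken in~\cite{ianni}. It is not justified even with many events, because $\Delta$ drops out of the model at $A=0$. The accepted replacement is due to Davies~\cite{davies}. In the Gaussian limit,
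\begin{equation}
P_\alpha(T\ge u)\le 1-\Phi(\sqrt{2u})+\frac{\Theta}{2\pi}\,e^{-u},
\label{eq3}
\end{equation}
where $\Phi$ is the normal distribution function and $\Theta$ is the length of the curve that the normalized signal template traces on the unit sphere. With few events eq.~(\ref{eq3}) carries no guarantee, and we shall see that it can fail badly.

\section{Analysis of the no-oscillation hypothesis}
\label{Sec2}

The failure of the $\chi^2$ law in oscillation searches has been studied in~\cite{agostini,chs,ranucci}. These works rely on the Gaussian limit or on pseudo-experiments in the manner of~\cite{fc}. The extrapolation method of Gross and Vitells~\cite{gv} also assumes a Gaussian or $\chi^2$ process; see~\cite{review} for a recent review.

Finite-sample guarantees are available in three forms. Universal inference~\cite{ui} splits the data and so changes the statistic. For a simple null hypothesis, Markov's inequality bounds the P-value by $\lambda$ times the Shtarkov sum~\cite{shtarkov,mourtada}, which is the maximized probability summed over all outcomes. That sum grows with exposure even if $\Delta$ is fixed. The closest result is that of Ming et al.~\cite{ming}: for independent non-negative variables $X_j$ with means at most 1,
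\[
P\Big(\sup_{0\le A\le1}\prod_j(1-A+AX_j)\ge t\Big)\le 1/t .
\]
It concerns a single signal shape, with no scan and no profiled parameter. Our bound for one value of $\Delta$ and $\sigma=0$ is its Poisson counterpart, and we claim no novelty for that case. In the following we treat the full statistic of eq.~(\ref{eq2}). To our knowledge no finite-sample bound with the exact exponent $e^{-u}$ and an optimal constant has been published for such a scan.

In the two-flavor scenario the expected counts are
\begin{equation}
N_i^{th}=\alpha\mu_i\big(1-Ag_i(\Delta)\big),\qquad
g_i(\Delta)=\langle\sin^2(\Delta x)\rangle_i .
\label{eq4}
\end{equation}
Here $\mu_i>0$ is the count without oscillations, and $x$ is 1.27 times the baseline in m over the energy in MeV. The average runs over the reactors and energies that feed bin $i$, resolution included. The theorems use only $0\le g_i\le1$. We put
\[
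M=\sum_i\mu_i,\qquad G(\Delta)=\sum_i\mu_ig_i(\Delta),\qquad \tau=\alpha/\sigma^2 .
\]

Two numbers describe the scan. The first, $\Lambda_0$, is the Euclidean length of the curve
\[
\Delta\longmapsto q=\Big(\sqrt{\mu_1(1-g_1)},\dots,\sqrt{\mu_d(1-g_d)}\Big).
\]
Lengths are suprema over inscribed polygons, so discrete scans are allowed. For the second, cut the scan into $J+1$ consecutive pieces such that, on each piece, none of the functions $g_i-G/(M+\tau)$ takes both signs. If $\sigma=0$, then $\tau=\infty$ and we may take $J=0$.

\medskip\noindent{\bf Theorem 1.} {\em For all $\mu_i$, all $\alpha>0$ and all $0<\epsilon<1$,}
\begin{equation}
P_\alpha(\lambda\le\epsilon)\le\sqrt{1+\frac{M\sigma^2}{2\alpha}}\;
\Big(1+J+\sqrt{\alpha+M\sigma^2}\,\Lambda_0\Big)\,\epsilon .
\label{eq5}
\end{equation}

For the model of eq.~(\ref{eq4}) and a bounded scan, $J$ is finite because the $g_i$ are analytic. The length is finite too: $q_i/\sqrt{\mu_i}$ is an $L^2$ norm of $\cos(\Delta x)$, so the triangle inequality gives $\Lambda_0\le(\Delta_{max}-\Delta_{min})(\sum_i\mu_i\langle x^2\rangle_i)^{1/2}$.

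The length $\Lambda_0$ grows as the square root of the exposure. To avoid this we allow the line of maximal mixing to be replaced by any contour $A=a(\Delta)\in(0,1]$ chosen in advance. Let $\zeta=\alpha/\sigma$ and $\xi=(z-\alpha)/\sigma$, and define on the contour
\begin{equation}
c=\frac{M+\tau}{M+\tau-aG},\quad b=c-1,\quad y_i=c(1-ag_i)-1,\quad m=\zeta b .
\label{eq6}
\end{equation}
For $\sigma=0$ we set $c=1$ and $b=m=0$, and $\xi$ is a dummy standard normal variable. In both cases
\begin{equation}
y_i=ca\Big(\frac{G}{M+\tau}-g_i\Big),\qquad b=ca\,\frac{G}{M+\tau},
\label{eq7}
\end{equation}
so no $y_i$ changes sign within a piece.

Choose a constant $s\ge1$ with $s^2\ge1+b/2$ for all $\Delta$. Let $p_\Delta(n,\xi)$ be the density of independent Poisson counts with means $\nu_i=\alpha\mu_i(1+y_i)$ and a Gaussian $\xi$ with mean $m$ and variance $s^2$. Let $\Lambda$ be the length of the curve $(\sqrt{\nu_1},\dots,\sqrt{\nu_d},m/2s)$. Finally, with $\varphi(y)=1+y-e^{y/(1+y)}$, put
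\[
K=\sum_{\rm pieces}\ \sum_n\int d\xi\,\sup_{\Delta\in{\rm piece}}p_\Delta(n,\xi),\qquad
v=\inf_{\Delta:\,a(\Delta)<1}\Big[\alpha\sum_i\mu_i\varphi(y_i)+\frac{m^2}{2s^2}\Big].
\]
Thus $K$ is built from Shtarkov sums of the contour alone.

\medskip\noindent{\bf Theorem 2.} {\em For every $u>0$,}
\begin{equation}
P_\alpha(T\ge u)\le sK\,e^{-u}+s^2(1+2\Lambda)\,e^{-v},\qquad K\le1+J+\Lambda .
\label{eq8}
\end{equation}
{\em If $a\equiv1$ the second term is absent. The bound $sKe^{-u}$ then holds for an arbitrary family of patterns $g$, divided in any way into pieces of constant signs.}

\medskip
We prove Theorem~2 in five steps and then deduce Theorem~1.

\medskip\noindent{\em Step 1: removing the normalization.}
Let $\sigma>0$. For the moment evaluate eq.~(\ref{eq6}) at a generic $A$ in place of $a$, and put $\beta=b/c=AG/(M+\tau)$. Since $M/c-M+AG=\beta\tau$, for every $\alpha'>0$
\[
\ln\frac{L(\alpha',A,\Delta)}{L(\alpha'/c,A=0)}
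=\sum_in_i\ln(1+y_i)+\frac{\beta}{\sigma^2}\Big[\alpha'(\alpha+z)-\frac{2-\beta}{2}\,\alpha'^2\Big].
\]
We maximize over $\alpha'$, and use $\beta/(2-\beta)=b/(2+b)$ and $\alpha\sum_i\mu_iy_i=-b\zeta^2$. The profile log-likelihood ratio at $(A,\Delta)$ is then at most $\sum_i[n_i\ln(1+y_i)-\alpha\mu_iy_i]+H_b(\xi)$, where
\begin{equation}
H_b(\xi)=\frac{b\,(2\zeta+\xi)_+^2}{2(2+b)}-b\zeta^2
\le\frac{\xi^2}{2}-\frac{(\xi-\zeta b)^2}{2+b}.
\label{eq9}
\end{equation}
The inequality becomes an identity if the positive part is dropped. For $\sigma=0$ the same bound on the ratio holds with $H=0$.

By eq.~(\ref{eq7}), changing $A$ multiplies $b$ and all the $y_i$ by a common factor. Returning to the values on the contour, we have $T\le\sup_{\Delta,B}Z_\Delta(B)$ with
\[
Z_\Delta(B)=\sum_i\big[n_i\ln(1+By_i)-B\alpha\mu_iy_i\big]+H_{Bb}(\xi).
\]
The factor $B\ge0$ increases with $A$ and equals 1 at $A=a$. The function $Z_\Delta$ is concave in $B$, non-decreasing in $\xi$, and zero at $B=0$.

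Fix $0<u'<u$. By concavity, $T\ge u$ implies one of the two events
\begin{align*}
I&=\{Z_\Delta(B)>u'\ \mbox{for some $\Delta$ and some $0<B\le1$}\},\\
O&=\{Z'_\Delta(1)>0\ \mbox{for some $\Delta$ with $a(\Delta)<1$}\}.
\end{align*}
Both are unions of open subsets of $\mathbb N^d\times\mathbb R$, so countably many parameter values exhaust them. The suprema in $K$ likewise reduce to countable sets. By monotone convergence it suffices to treat finitely many values of $\Delta$ and $B$.

\medskip\noindent{\em Step 2: a maximal inequality.}
Work within one piece, and choose signs $\eta_i=\pm1$ with $\eta_iy_i\ge0$ throughout it. Call a function, or the indicator of an event, increasing if it is non-decreasing in $\xi$ and in every $\eta_in_i$. Let $Q$ be the law under which the $n_i$ are independent Poisson variables with means $\alpha\mu_i$, and $\xi$ is an independent centered Gaussian with variance $s^2$.

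For $0<B\le1$ perturb the data as follows. Keep each event with probability $B$, and add to bin $i$ a Poisson number of new events with mean $(1-B)\alpha\mu_i$. Replace $\xi$ by $B\xi+\sqrt{1-B^2}\,\xi'$, with $\xi'$ an independent copy under $Q$. Let $R_Bf$ be the expectation of $f$ after the perturbation. These are the usual Poisson and Gaussian Mehler operators (see e.g.~\cite{lps}). They preserve $Q$, map increasing functions to increasing functions, and satisfy $R_BR_{B'}=R_{BB'}$.

For an integrable increasing function $f$ and an increasing event $E$ we have
\begin{equation}
\int_E R_Bf\,dQ\le\int_Ef\,dQ .
\label{eq10}
\end{equation}
To see this, first perturb one coordinate only, and call the resulting operator $R$. Under $Q$ the original and perturbed data $X,X'$ are exchangeable. For a count this holds because both are the sum of a shared Poisson variable and an independent one of mean $(1-B)\alpha\mu_i$; for $\xi$ it is immediate. Hence
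\[
\int_E(f-Rf)\,dQ=\tfrac12\,{\rm E}\big[(f(X)-f(X'))(1_E(X)-1_E(X'))\big]\ge0,
\]
since $X$ and $X'$ are comparable. Perturbing the coordinates one after another gives eq.~(\ref{eq10}).

Now let $f\ge0$, let $0<B_1<\dots<B_k\le1$, and let $\emptyset=E_0\subset E_1\subset\dots\subset E_k$ be increasing events. Suppose that a function $h\ge0$ satisfies $h\le R_{B_j}f$ on $E_j\setminus E_{j-1}$ for each $j$. Then
\begin{equation}
\int_{E_k}h\,dQ\le\int f\,dQ .
\label{eq11}
\end{equation}
Indeed, $\int_{E_j}h\,dQ\le\int_{E_j}R_{B_j}f\,dQ$ by induction on $j$. The induction step applies eq.~(\ref{eq10}) on $E_{j-1}$ to $R_{B_{j-1}}f=R_{B_{j-1}/B_j}R_{B_j}f$, and the hypothesis on $E_j\setminus E_{j-1}$. At $j=k$ the right side is at most $\int f\,dQ$.

This is the demimartingale argument of Newman and Wright~\cite{nw}, also used in~\cite{ming}, combined with a correlation inequality of Harris type~\cite{harris}. We have written it out because we need a threshold $h$ that depends on the data.

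\medskip\noindent{\em Step 3: the region below the contour.}
Define
\[
F_\Delta^B=\exp\Big[\frac{\xi^2-(\xi-Bm)^2}{2s^2}\Big]\prod_i(1+By_i)^{n_i}e^{-B\alpha\mu_iy_i}.
\]
Then $F_\Delta^1$ is the density of $p_\Delta$ with respect to $Q$. Under the perturbation, $(1+y_i)^{n_i}$ has expectation $(1+By_i)^{n_i}e^{(1-B)\alpha\mu_iy_i}$. With the corresponding Gaussian integral this gives
\[
R_BF^1_\Delta=F^B_\Delta .
\]
So one operator lowers the mixing for all values of $\Delta$ at once.

The function $f=\max_\Delta F^1_\Delta$ is increasing, since $\eta_iy_i\ge0$ and $m\ge0$. Put $\kappa=1-1/s^2$. From eq.~(\ref{eq9}) and $2+Bb\le2s^2$ we get
\[
e^{Z_\Delta(B)}\le e^{\kappa\xi^2/2}F_\Delta^B\le e^{\kappa\xi^2/2}R_Bf .
\]
Let $E_j$ be the event that $Z_\Delta(B_l)>u'$ for some $\Delta$ in the piece and some $l\le j$. These events are increasing, and eq.~(\ref{eq11}) applies with $h=e^{u'-\kappa\xi^2/2}$. Because $dP_\alpha/dQ=se^{-\kappa\xi^2/2}$,
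\[
P_\alpha(E_k)=se^{-u'}\int_{E_k}h\,dQ\le se^{-u'}\sum_n\int d\xi\,\max_\Delta p_\Delta .
\]
Summing over the pieces gives $P_\alpha(I)\le sKe^{-u'}$. No order on the values of $\Delta$ has been used.

\medskip\noindent{\em Step 4: the length.}
Let $p_1,\dots,p_k$ be the densities at consecutive points of the scan. Let $D_j$ be the distance between the $j$th and $(j+1)$th points of the curve $(\sqrt\nu,m/2s)$. Below, integrals include the sum over $n$. The Poisson and Gaussian formulas give $\int\sqrt{p_jp_{j+1}}=e^{-D_j^2/2}$. By the Cauchy--Schwarz inequality,
\[
\int(p_{j+1}-p_j)_+=\tfrac12\int|p_{j+1}-p_j|\le\big(1-e^{-D_j^2}\big)^{1/2}\le D_j .
\]
Since $\max_jp_j\le p_1+\sum_j(p_{j+1}-p_j)_+$, we obtain
\begin{equation}
\int\max_jp_j\le1+\sum_jD_j .
\label{eq12}
\end{equation}
Applied to each piece, this gives $K\le1+J+\Lambda$.

\medskip\noindent{\em Step 5: the region above the contour.}
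If $a<1$ then $1+y_i>0$, and
\[
Z'_\Delta(1)=\sum_i\Big[\frac{n_iy_i}{1+y_i}-\alpha\mu_iy_i\Big]+b\,\partial_bH_b .
\]
Multiply the null Poisson probabilities by the exponential of the sum. The result is $\exp[-\alpha\sum_i\mu_i\varphi(y_i)]$ times the Poisson probabilities with means $\tilde\nu_i=\alpha\mu_ie^{y_i/(1+y_i)}$.

For the last term put $r=1+b/2$ and $w=\xi-m$. Differentiating $H_b$ and dropping the positive part gives $b\,\partial_bH_b\le mw/r+bw^2/4r^2$. Using $-mw\le(m^2+w^2)/2$ and $1\le r\le s^2$, we find
\begin{align*}
b\,\partial_bH_b-\frac{\xi^2}{2}
&\le-\frac{m^2}{2}-\Big(1-\frac1r\Big)mw-\Big(\frac12-\frac{b}{4r^2}\Big)w^2\\
&\le-\frac{m^2}{2r}-\frac{w^2}{2r^2}\le-\frac{m^2}{2s^2}-\frac{w^2}{2s^4}.
\end{align*}
Hence $e^{Z'_\Delta(1)}$ times the null density is at most $s^2e^{-v}\tilde p_\Delta$. Here $\tilde p_\Delta$ has Poisson means $\tilde\nu_i$ and a Gaussian with mean $m$ and variance $s^4$. It follows that $P_\alpha(O)\le s^2e^{-v}\int\max_\Delta\tilde p_\Delta$.

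As a function of $t=\sqrt{1+y}$, the quantity $e^{y/2(1+y)}$ has derivative $t^{-3}e^{(1-t^{-2})/2}$, which lies between 0 and $3^{3/2}/e<2$. Distances on the curve $(\sqrt{\tilde\nu},m/2s^2)$ are therefore at most twice those on $(\sqrt\nu,m/2s)$. Eq.~(\ref{eq12}) then gives $P_\alpha(O)\le s^2(1+2\Lambda)e^{-v}$. Letting $u'\to u$ completes the proof of Theorem~2.

\medskip\noindent{\em Proof of Theorem 1.}
Take $a\equiv1$. Then $b\le M/\tau$, so we may choose $s^2=1+M\sigma^2/2\alpha$. It remains to show that $\Lambda\le\sqrt{\alpha+M\sigma^2}\,\Lambda_0$. This is clear for $\sigma=0$.

For $\sigma>0$ put $W=|q|^2=M-G$. Then $c=(M+\tau)/(W+\tau)$, $\sqrt\nu=\sqrt{\alpha c}\,q$ and $m=\zeta(c-1)$ are smooth functions of $q\in\mathbb R^d$. With $\gamma=dc/c=-2q\cdot dq/(W+\tau)$ and $c\le2s^2$,
\[
|d\sqrt\nu|^2=\alpha c\Big[|dq|^2-\frac{\gamma^2}{4}(W+2\tau)\Big],\qquad
\Big(\frac{dm}{2s}\Big)^2=\frac{\alpha\tau c^2\gamma^2}{4s^2}\le\alpha c\,\frac{\gamma^2\tau}{2}.
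\]
The sum is at most $\alpha c\,|dq|^2\le(\alpha+M\sigma^2)|dq|^2$, which proves the claim.

\medskip
A suitable contour removes the dependence on exposure. For $\sigma=0$ let $\|g\|^2=\alpha\sum_i\mu_ig_i^2$. The length $\Theta$ in eq.~(\ref{eq3}) is that of the curve $g/\|g\|$ in this norm, and it does not change when the exposure is rescaled.

\medskip\noindent{\bf Corollary.} {\em Let $\sigma=0$, and suppose that $\|g\|^2\ge8(u+3)\max_ig_i^2>0$ for all $\Delta$. Then}
\begin{equation}
P_\alpha(T\ge u)\le\big(1.05+1.1\sqrt{u+3}\;\Theta\big)\,e^{-u}.
\label{eq13}
\end{equation}

\noindent{\em Proof.}
Dividing $g$ by $\max_ig_i$ enlarges the alternative and leaves $\Theta$ unchanged, so assume $\max_ig_i=1$. Take $s=1$ and $a=\sqrt{2u+6}/\|g\|\le1/2$. Then $-1/2\le y_i\le0$. On this interval $\sqrt{1+y}$ has slope at most $1/\sqrt2$, whence $\Lambda\le\sqrt{u+3}\,\Theta$.

On the same interval $\varphi(y)\ge y^2/2$. With $t=-y/(1+y)\in[0,1]$ this inequality reads $e^t(2+2t-t^2)\ge2(1+t)^2$, and it follows from
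\[
\big(1+t+\tfrac12t^2+\tfrac16t^3\big)(2+2t-t^2)-2(1+t)^2=\tfrac16t^3(2-t-t^2)\ge0 .
\]
Thus $v\ge u+3$. Eq.~(\ref{eq8}) and $e^{-3}<0.05$ give the result.

\medskip
We now show that the bound $Ke^{-u}$ cannot be improved. Take $\sigma=0$, $\alpha=1$, $a\equiv1$, and finitely many patterns with $g_i\in\{0,1\}$ and a common value $G=u$. Then $T\ge u$ exactly when all the bins removed by some pattern are empty. The largest likelihood ratio at $A=1$ is $e^u$ on that event and zero otherwise. Hence
\[
P_1(T\ge u)=Ke^{-u}.
\]
If each bin has a single value of $x$ and these values are rationally independent, Kronecker's theorem shows that such patterns are limits of two-flavor spectra.

To test the length bound we join such patterns by a smooth path, which gives a binned version of the maximum gap problem~\cite{yellin}. Take $2k$ bins with $\mu_i=1$ and $0\le\Delta\le k$. For $\Delta=j+t$, with $j$ an integer and $0\le t\le1$, set
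\[
g_{j+1}=\cos^2\frac{\pi t}{2},\qquad g_{j+2}=\dots=g_{j+k}=1,\qquad g_{j+k+1}=\sin^2\frac{\pi t}{2},
\]
and $g_i=0$ elsewhere. Here $G=k$, and $T\ge k$ exactly when $k$ consecutive bins are empty. The first such run starts either at bin 1, or at one of the next $k$ bins just after an occupied bin. These cases are disjoint, so
\[
P_1(T\ge k)=\big[1+k(1-e^{-1})\big]e^{-k}.
\]

Each unit step of $\Delta$ moves $q$ along a quarter circle, and Theorem~1 gives $(1+\pi k/2)e^{-k}$. This is less than 2.5 times the exact value for every $k$. On the other hand $\|g\|^2\ge k-1/2$, and $g$ travels a distance $\sqrt2$ per step. So $\Theta\le k\sqrt{2/(k-1/2)}$, and the right side of eq.~(\ref{eq3}) is at most
\[
\Big[\frac{1}{2\sqrt{\pi k}}+\frac{k}{2\pi}\sqrt{\frac{2}{k-1/2}}\,\Big]e^{-k}.
\]
The Davies formula is therefore too small by a factor that grows at least as a constant times $\sqrt k$. Tab.~\ref{tab1} gives two cases; the first is close to the KamLAND value $T=7.08$.

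\begin{table}[hbt]
\caption{\em Values of $P_1(T\ge k)$ in the solvable example, from the closed formulas in the text.\label{tab1}}
\begin{center}\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & Exact & $\chi^2$, 2 d.o.f. & Eq.~(\ref{eq3}) & Theorem 1\\ \hline
7 & $4.9\times10^{-3}$ & $9.1\times10^{-4}$ & $<6.7\times10^{-4}$ & $1.1\times10^{-2}$\\ \hline
12 & $5.3\times10^{-5}$ & $6.1\times10^{-6}$ & $<5.4\times10^{-6}$ & $1.2\times10^{-4}$\\ \hline
\end{tabular}\end{center}
\end{table}

Finally we return to KamLAND, where $M=86.8$, $\sigma=0.064$ and $\lambda=8.45\times10^{-4}$~\cite{ianni}. The true $\alpha$ is unknown. A valid P-value is obtained by maximizing over a confidence interval for $\alpha$ and adding the probability that the interval misses~\cite{bb}. We use $|\alpha-z|\le5\sigma$, that is $0.68\le\alpha\le1.32$, which misses with probability below $6\times10^{-7}$. On this interval the first square root in eq.~(\ref{eq5}) is below 1.124 and the second is below 1.3. Hence
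\begin{equation}
p=9.5\times10^{-4}\,(1+J+1.3\,\Lambda_0)+6\times10^{-7}
\label{eq14}
\end{equation}
is a conservative P-value, with $J$ taken at its largest on the interval. Since $M/(M+\tau)<0.35$ there, $J=0$ whenever the depletion $g_i$ of every bin is at least 35\% of the average $G/M$ throughout the scan.

\section{Conclusions}
\label{Sec3}

We have bounded the null distribution of the likelihood ratio used in~\cite{ianni}, with no large-sample approximation and no pseudo-experiments. The $\chi^2$ rule identifies the P-value with $\lambda$, and Theorem~1 supplies the factor that makes this rule safe. Fitting the mixing angle adds nothing to the factor. The KamLAND normalization uncertainty multiplies it by at most 1.124 when $\delta m^2$ is fixed in advance. A scan in $\delta m^2$ adds the length of one curve and, if the normalization is uncertain, a count of sign changes. The inequality behind these statements is attained, and it remains valid in cases where the Davies formula does not.

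The analysis has several limits. We have not evaluated $\Lambda_0$ and $J$ for KamLAND, which requires a numerical pass over the reactor data, so eq.~(\ref{eq14}) is not reduced to a number. It will be larger than the value quoted in~\cite{ianni}. This casts no doubt on the deficit, which the rate alone establishes at 99.95\% C.L.~\cite{kamland}.

At high statistics our bound is conservative: the length term of eq.~(\ref{eq13}) exceeds that of eq.~(\ref{eq3}) by a factor of about $7\sqrt{u+3}$. The example shows that a bound in terms of $\Theta$ cannot avoid a factor of order $\sqrt u$ if it is to hold at all counts. With fine bins and a weakly constrained normalization, $J$ can be large. Lastly, as in~\cite{ianni}, all systematic effects are combined in one normalization, and uncertainties in the spectral shape are not covered.

\end{document}
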